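\documentclass[11pt]{article}
\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XOS}{\texttt{XOS}}
\newcommand{\DSIC}{\texttt{DSIC}}
\newcommand{\BB}{\texttt{BB}}
\newcommand{\SC}{\texttt{SATOSH}}
\newcommand{\PEEL}{\texttt{PEEL}}
\newcommand{\OST}{\texttt{OST}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}_m}

\title{Peel and Share: A Short Proof of the Logarithmic\\ Guarantee for Multi-Agency Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
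We revisit the contract model in which $m$ principals with private values fund $n$ agents with hidden actions. For strictly monotone XOS success probabilities, Shi, Lavi, and Zhang gave a polynomial-time contract that is universally dominant-strategy incentive compatible (DSIC), universally budget-balanced (BB), and $O(\log m)$-approximate against a benchmark funded by a quarter of the best fixed-price revenue from two or more principals.

We give a short proof of this theorem that invokes no earlier result on contracts or auctions. It uses two tools: a greedy deletion rule that selects the agents, and a one-sided toll that makes truthfulness independent of how the agents are selected.

With an $\alpha$-demand oracle, the resulting ratio is $208\Hm/\alpha^2$, where $\Hm$ is the $m$-th harmonic number. The contract makes at most $n$ demand queries and $O(n^3)$ value queries. The deletion rule also recovers the constant approximation of Shi, Lavi, and Zhang for deterministic contracts without budget balance.
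\end{abstract}

\section{Introduction}

A project on an online platform is often paid for by several customers and carried out by several workers. The platform then lacks information on both sides: it does not know what success is worth to each customer, and it cannot see which workers make an effort. The two problems interact, because the money raised from the customers limits the effort that can be bought.

Shi, Lavi, and Zhang~\cite{SLZ26} study this situation in the \emph{multi-agency model}. Their main theorem provides a random contract, \SC{}, which is truthful and budget-balanced for every outcome of its coins and achieves an $O(\log m)$ approximation, regardless of the number of agents. Following~\cite{FGHK02}, it splits the principals at random, computes a toll from one group, and collects that toll from the other.

Their proof obtains truthfulness from an extension of Myerson's Lemma. It checks that the allocation is monotone under a lexicographic tie-breaking rule, and that the toll shares match the Myerson payments. To this end it builds a selection function whose success probability is monotone in the budget. The analysis of that function rests on two substantial outside results: the budgeted approximation algorithm of~\cite{AHT25} and the price-of-frugality bound of~\cite{FGPS25}. This paper shows that all of these steps can be dispensed with.

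\paragraph{Our technical tools.}
Our first tool is a \emph{peeling} rule for selecting agents. Starting from a demand set, we delete the agent with the least marginal contribution per square root of cost, and repeat until the set is affordable. A deletion lowers neither the density of the set nor an explicit quadratic potential. These two facts give a constant approximation in about a page.

Our second tool is a \emph{one-sided toll}. One group sets the toll and is never served. A principal in the other group cannot affect the toll, so she cannot affect which agents work when she is served. Truthfulness then takes a few lines and holds for an arbitrary selection function. The two groups do not compete, so there are no ties to resolve between them. The only monotonicity we use is that of the \emph{optimal} success probability in the budget, which holds by definition.

\paragraph{Our results.}
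Our main result, Theorem~\ref{thm:main}, is the guarantee of~\cite[Section~7.2]{SLZ26} with the same model, oracles, and benchmark. The ratio is $208\Hm/\alpha^2$, compared with $4\cdot129\cdot(48/\alpha^2+o(1))\Hm$ from the original analysis. The number of queries depends on $n$ alone. The whole proof consists of Sections~\ref{sec:prelim}, \ref{sec:selection}, and \ref{sec:description}--\ref{sec:approx}.

Two supplements are not needed for that proof. Section~\ref{sec:det} derives the other positive result of~\cite{SLZ26}, a deterministic constant approximation without budget balance. Section~\ref{sec:original} shows that our argument also applies to \SC{} itself. We do not revisit the lower bounds of~\cite{SLZ26}, whose proofs are short and independent of the rest.

\paragraph{Other related literature.}
On the agents' side, the closest work is that of D\"utting, Ezra, Feldman, and Kesselheim~\cite{DEFK23}. We take from it the square-root prices, the guessing of the optimal value, and the idea of shrinking a demand set by deleting agents. Lemma~\ref{lem:cs} is their Cauchy--Schwarz bound, in the budgeted form recorded in~\cite{DFGK26}. Their analysis uses a scaling lemma that reduces the value of an \XOS{} set while protecting each remaining marginal, and \cite{AHT25,FGPS25} build on lemmas of this kind. Our Lemma~\ref{lem:peel} replaces it. Peeling by the smallest ratio is familiar from the densest subgraph problem~\cite{Cha00}. Our potential is the weighted potential of the agents' game~\cite{DDPP24,DEFK25}, evaluated at payments proportional to the square roots of the costs. For submodular functions and the profit objective, a sharper analysis of square-root prices appears in~\cite{FSS26}.

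On the principals' side, our contract is one half of the sampling cost-sharing auction of Fiat, Goldberg, Hartline, and Karlin~\cite{FGHK02}, which uses the equal-share mechanism of Moulin and Shenker~\cite{MS01}. The idea of funding the agents with this auction is due to~\cite{SLZ26}. Lemmas~\ref{lem:welfare} and~\ref{lem:toll} are shortened versions of their two estimates, and the harmonic bound in the first is standard~\cite{GHKSW06}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multi-agency model.}
An instance is a tuple $\mathcal I=\langle m,n,f,v,c\rangle$. Agent $i\in[n]$ either works, at a public cost $c_i>0$, or shirks for free. When the set of working agents is $S$, the project succeeds with probability $f(S)\in[0,1]$. Success is worth $v^j\ge0$ to principal $j\in[m]$, and only she knows this number.

\paragraph{Set functions and oracles.}
The public function $f$ satisfies $f(\emptyset)=0$, is strictly monotone, and is \XOS{}, that is, a maximum of finitely many additive functions. For $i\in S$ let $f(i:S)=f(S)-f(S\setminus\{i\})>0$. Choose an additive $a\le f$ with $a(S)=f(S)$. Then $f(i:S)\le a(\{i\})\le f(\{i\})$ for $i\in S$, and hence
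\begin{equation}\label{eq:xos}
f(i:S)\le f(\{i\}),\qquad \sum_{i\in S}f(i:S)\le f(S)\le\sum_{i\in S}f(\{i\}).
\end{equation}
A value oracle evaluates $f$. An $\alpha$-demand oracle, with $\alpha\in(0,1]$, receives nonnegative additive prices $p$ and returns a set $D$ such that $f(D)-p(D)\ge\alpha f(T)-p(T)$ for every $T\subseteq[n]$. Oracle answers and tie-breaking rules are fixed independently of the bids.

\paragraph{Contracts and incentive compatibility.}
A contract maps a bid profile $b\in\mathbb R^m_{\ge0}$ to a set $W$ of \emph{eligible} principals, a charge $P^j\ge0$ for each $j\in W$, and a payment $t_i\ge0$ for each agent. Money changes hands, through a broker, only upon success. Agent $i$ has utility $t_if(S)$, less $c_i$ if he works. The agents play the pure Nash equilibrium $S$ most favorable to the principals' welfare, namely one of highest success probability. Principal $j$ has utility $(v^j-P^j)f(S)$ if $j\in W$, and zero otherwise.

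The contract is \DSIC{} if bidding $v^j$ always maximizes the utility of principal $j$ and makes it nonnegative. It is \BB{} if $\sum_{j\in W}P^j=\sum_it_i$ for every $b$.\footnote{A \BB{} contract needs no broker. When the total payment is positive, let $j\in W$ pay $P^jt_i/\sum_ht_h$ directly to agent $i$.} A random contract is a distribution over contracts, chosen independently of the bids. It has a property \emph{universally} if every realization has it.

\paragraph{Affordable sets.}
Let $Q(S)=\sum_{i\in S}c_i/f(i:S)$, with $Q(\emptyset)=0$. Call $S$ \emph{affordable} at budget $B$ if $Q(S)\le B$, and define the nondecreasing function
\[
\gamma^*(B)=\max\{f(S):Q(S)\le B\}.
\]
A member $i$ of $S$ is willing to keep working exactly when $t_i\ge c_i/f(i:S)$. Thus every equilibrium is affordable at budget $\sum_it_i$. Conversely, suppose that these inequalities hold on $S$ and that nobody outside $S$ is paid. Unpaid agents strictly prefer to shirk, so $S$ is an equilibrium that contains every other equilibrium. The agents therefore play $S$, and we say that such payments \emph{hire} $S$.

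\paragraph{Value maximization and approximation.}
The objective is the \emph{eligible value} $f(S)\sum_{j\in W}v^j$. For a function $R$ of the values, the benchmark $\OPT(\mathcal I,R)$ of~\cite{SLZ26} is $\sum_jv^j$ times the best success probability of a \DSIC{} contract that pays the agents at most $R(v)$ in total. By the previous paragraph,
\begin{equation}\label{eq:opt}
\OPT(\mathcal I,R)\le\gamma^*\big(R(v)\big)\sum_{j\in[m]}v^j .
\end{equation}
A contract is $(\zeta,R)$-approximate if its expected eligible value under truthful bids is always at least $\OPT(\mathcal I,R)/\zeta$. The two budgets of interest are
\[
\mathtt{SumV}(v)=\sum_{j\in[m]}v^j
\qquad\text{and}\qquad
\F^2_{1/4}(v)=\frac14\max_{2\le k\le m}k\,\pi^k(v),
\]
where $\pi^k$ denotes the $k$-th largest entry. For $m=1$ the second budget is defined to be zero.

\section{Selection by Peeling}\label{sec:selection}

This section finds, for a given budget $B$, an affordable set whose value is a constant fraction of $\gamma^*(B)$. Write
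\[
w_i=\sqrt{c_i},\qquad w(S)=\sum_{i\in S}w_i,\qquad \rho_i=\frac{c_i}{f(\{i\})},\qquad A(B)=\{i:\rho_i\le B\}.
\]
We first record what affordability implies.

\begin{lemma}\label{lem:cs}
If $Q(T)\le B$, then $T\subseteq A(B)$ and $w(T)^2\le Bf(T)$.
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:xos}, each $i\in T$ has $\rho_i\le c_i/f(i:T)\le B$. By Cauchy--Schwarz and Eq.~\eqref{eq:xos}, $w(T)^2\le Q(T)\sum_{i\in T}f(i:T)\le Bf(T)$.
\end{proof}

The next lemma says that an unaffordable set always has a member who is cheap to lose. For $B>0$, define the potential $\Psi(S)=f(S)-w(S)^2/B$.

\begin{lemma}\label{lem:peel}
Suppose that $Q(S)>B>0$. Let $i\in S$ minimize $f(i:S)/w_i$, and let $S'=S\setminus\{i\}$. Then
\begin{enumerate}
\item[(a)] $f(S)\ge\lambda w(S)$ implies $f(S')\ge\lambda w(S')$, for any $\lambda$;
\item[(b)] $\Psi(S')\ge\Psi(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=f(i:S)/w_i$, so that $f(h:S)\ge rw_h$ for all $h\in S$.

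For (a), summing over $h$ and using Eq.~\eqref{eq:xos} gives $r\le f(S)/w(S)$. Hence
\[
f(S')=f(S)-rw_i\ge\frac{f(S)}{w(S)}\,w(S').
\]
For (b), we have $B<Q(S)=\sum_{h\in S}w_h^2/f(h:S)\le w(S)/r$. Hence
\[
f(S)-f(S')=rw_i\le\frac{w_i\,w(S)}{B}\le\frac{w(S)^2-w(S')^2}{B}.\qedhere
\]
\end{proof}

Algorithm~\ref{alg:peel} applies this deletion rule to $n$ demand sets. Its output is affordable, since every candidate is. Each inner loop ends after at most $n$ deletions, so the algorithm makes at most $n$ demand queries and $O(n^3)$ value queries.

\begin{algorithm}[ht]
\caption{$\PEEL(B)$}\label{alg:peel}
\lIf{$A(B)=\emptyset$}{\Return $\emptyset$}
$S_0\leftarrow$ a singleton in $A(B)$ of largest value;\quad $M\leftarrow f(S_0)$\;
\For{$\ell=1,\ldots,n$}{
  $\theta\leftarrow\alpha^2\ell M/4$;\quad $\lambda\leftarrow\sqrt{2\theta/B}$\;
  $S\leftarrow$ the $\alpha$-demand set for prices $\lambda w_i$ on $A(B)$ and $2$ elsewhere\;
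  \lWhile{$Q(S)>B$}{delete from $S$ an agent $i$ minimizing $f(i:S)/w_i$}
  $S_\ell\leftarrow S$\;
}
\Return a set of largest value among $S_0,\ldots,S_n$\;
\end{algorithm}

The main theorem needs only the case $\kappa=1$ of the following guarantee.

\begin{theorem}\label{thm:peel}
Let $\kappa\ge1$ and $y=f(\PEEL(B))$. Every $T\subseteq A(B)$ with $w(T)^2\le\kappa Bf(T)$ satisfies $f(T)\le13\kappa y/\alpha^2$. In particular, $\gamma^*(B)\le13y/\alpha^2$.
\end{theorem}
\begin{proof}
We may assume that $A(B)\ne\emptyset$, so $B>0$. Let $z=f(T)/\kappa$. Since $y\ge M$, we may also assume that $z\ge M$. Eq.~\eqref{eq:xos} gives $z\le nM$, so the algorithm has a round $\ell=\lfloor z/M\rfloor$. In this round $\theta\le\alpha^2z/4$, and therefore
\[
\lambda w(T)\le\sqrt{2\theta\kappa f(T)}\le\frac{\alpha f(T)}{\sqrt2}\le\frac34\,\alpha f(T).
\]
The demand set $D$ for the prices $p$ of this round thus satisfies $f(D)-p(D)\ge\alpha f(T)/4\ge\theta$. As $f\le1$, it contains no agent of price $2$. Consequently,
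\[
D\subseteq A(B),\qquad f(D)\ge\theta,\qquad f(D)\ge\lambda w(D).
\]

We claim that $\theta\le3y$. This is clear if $f(S_\ell)\ge\theta$. Otherwise, let $U$ be the first set of value below $\theta$ that arises while peeling $D$. One deletion loses at most $M$ by Eq.~\eqref{eq:xos}, so $f(U)\ge\theta-M$. Lemma~\ref{lem:peel}(a) gives $w(U)\le f(U)/\lambda$. Using Lemma~\ref{lem:peel}(b) for the remaining deletions, and $\lambda^2B=2\theta$, we obtain
\[
y\ge f(S_\ell)\ge\Psi(S_\ell)\ge\Psi(U)\ge f(U)-\frac{f(U)^2}{2\theta}\ge\frac{f(U)}2\ge\frac{\theta-M}2 .
\]
Hence $\theta\le2y+M\le3y$, as claimed.

It follows that $z<(\ell+1)M=4\theta/\alpha^2+M\le13y/\alpha^2$. For the last assertion, apply Lemma~\ref{lem:cs} to an optimal affordable set and take $\kappa=1$.
\end{proof}

\begin{remark}
Exact square roots are unnecessary. The deletion ratios can be compared through their squares. Each price $\lambda w_i$ can be rounded up by at most $5\%$ without affecting the proof, since $1.05/\sqrt2<3/4$.
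\end{remark}

\section{A Deterministic Contract}\label{sec:det}

This section, which is not used later, recovers the guarantee of the contract \texttt{NEED} of~\cite{SLZ26}. As in that paper, we make the selection monotone by taking the best answer over a fixed grid of budgets. Our grid is $\Lambda=\{s\rho_i:i\in[n],\ s\in[n^2]\}$. Let $\mathbf S(B)$ be a most valuable set among the sets $\PEEL(z)$ with $z\in\Lambda$ and $z\le B$, or $\emptyset$ if there is none. It is affordable at $B$, and $\gamma(B)=f(\mathbf S(B))$ is nondecreasing.

\begin{lemma}\label{lem:grid}
For every $B\ge0$, $\gamma^*(B)\le26\gamma(B)/\alpha^2$.
\end{lemma}
\begin{proof}
Let $T$ be an optimal affordable set, which we may assume nonempty. Let $\rho$ be the largest $\rho_i$ not exceeding $B$, and put $z=\rho\min\{\lfloor B/\rho\rfloor,n^2\}\in\Lambda$. Then $z\le B$ and $T\subseteq A(B)=A(z)$. Each $i\in T$ has $c_i\le\rho f(T)$. Together with Lemma~\ref{lem:cs}, this gives $w(T)^2\le\min\{B,n^2\rho\}f(T)\le2zf(T)$. Now apply Theorem~\ref{thm:peel} at budget $z$ with $\kappa=2$.
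\end{proof}

\begin{theorem}
There is a polynomial-time deterministic \DSIC{} contract that makes every principal eligible, pays the agents at most $\sum_jb^j$, and is $(26/\alpha^2,\mathtt{SumV})$-approximate. It need not be \BB{}.
\end{theorem}
\begin{proof}
Make everyone eligible, let $B=\sum_jb^j$, and hire $\mathbf S(B)$ with the minimum payments. Lemma~\ref{lem:grid} and Eq.~\eqref{eq:opt} give the ratio.

The charges are the usual threshold payments~\cite{Mye81}. Write $\gamma(B)=\sum_{z\in\Lambda,\,z\le B}\Delta_z$ with jumps $\Delta_z\ge0$. For principal $j$, let $x_z=\max\{0,z-\sum_{h\ne j}b^h\}$, so that $z\le B$ exactly when $x_z\le b^j$. Charge her $\sum_{z\le B}\Delta_zx_z/\gamma(B)$, or zero if $\gamma(B)=0$. Her utility is $\sum_{z:\,x_z\le b^j}\Delta_z(v^j-x_z)$. The bid $v^j$ includes every positive term and no negative one, so the contract is \DSIC{}.
\end{proof}

\section{The One-Sided Toll Contract}\label{sec:ost}

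\subsection{Algorithm Description}\label{sec:description}

For a group $G\subseteq[m]$ with bids $b^G$, let $\F(G)=\max_{1\le k\le|G|}k\,\pi^k(b^G)$ be its optimal fixed-price revenue, with $\F(\emptyset)=0$.

\begin{definition}[Supporting set]
A set $U$ of principals \emph{supports} a toll $\tau$ if $|U|\,b^j\ge\tau$ for every $j\in U$.
\end{definition}

The empty set is supporting, and so is any union of supporting sets. Every group therefore has a largest supporting subset, which contains all the others. It can be found by sorting: if some supporting subset has size $k$, then the $k$ highest bidders also form one. Algorithm~\ref{alg:ost} defines the \emph{One-Sided Toll} contract (\OST{}).

\begin{algorithm}[ht]
\caption{\OST{}}\label{alg:ost}
Place each principal in $X$ or $Y$, independently and uniformly at random\;
$\tau\leftarrow\F(Y)$;\quad $S\leftarrow\PEEL(\tau)$\;
$W\leftarrow$ the largest subset of $X$ that supports $\tau$\;
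\eIf{$S=\emptyset$ or $W=\emptyset$}{
  nobody is eligible and nobody is paid\;
}{
  make $W$ eligible and charge each of its members $\tau/|W|$\;
  pay each $i\in S$ the amount $\dfrac{\tau}{Q(S)}\cdot\dfrac{c_i}{f(i:S)}$, and pay no other agent\;
}
\end{algorithm}

In the first branch no money moves. In the second, the charges and the payments both sum to $\tau$, and the payments hire $S$ because $Q(S)\le\tau$. Thus \OST{} is universally \BB{}. It requires sorting the bids and one call to \PEEL{}. The next two subsections prove the rest of the following statement.

\begin{theorem}\label{thm:main}
For every strictly monotone \XOS{} success probability, \OST{} is universally \DSIC{}, universally \BB{}, and $\big(208\Hm/\alpha^2,\ \F^2_{1/4}\big)$-approximate. It runs in polynomial time with at most $n$ queries to an $\alpha$-demand oracle and $O(n^3)$ value queries. In particular, its ratio is $O_\alpha(\log m)$ for $m\ge2$.
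\end{theorem}

\subsection{Analysis of the \DSIC{} Property}

\begin{lemma}\label{lem:dsic}
\OST{} is universally \DSIC{}.
\end{lemma}
\begin{proof}
Fix the partition, a principal $j$, and the other bids. If $j\in Y$, her utility is always zero. If $j\in X$, then $\tau$ and $S$ do not depend on her bid. Her utility is $(v^j-\tau/|W|)f(S)$ when $j\in W$, and zero otherwise. It is nonnegative under the truthful bid, because $W$ is supporting.

Suppose that some bid produces the set $W'$ and gives her positive utility. Then $j\in W'$ and $|W'|\,v^j>\tau$, so $W'$ is also supporting when she bids truthfully. The set $W$ produced by the truthful bid therefore contains $W'$. She is then eligible at the charge $\tau/|W|\le\tau/|W'|$, with the same success probability.
\end{proof}

\subsection{Approximation Analysis}\label{sec:approx}

Assume now that $b=v$. We bound the value of $W$ when $X$ can pay the toll, and then show that with constant probability the toll is both payable and large.

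\begin{lemma}\label{lem:welfare}
If $\F(X)\ge\F(Y)$, then $\sum_{j\in W}v^j\ge\frac1{2\Hm}\sum_{j\in[m]}v^j$.
\end{lemma}
\begin{proof}
The highest bidders who attain $\F(X)$ support $\tau=\F(Y)$, so they lie in $W$. Hence $\sum_{j\in W}v^j\ge\F(X)$. The $k$-th highest value in a group $G$ is at most $\F(G)/k$, and therefore $\sum_{j\in[m]}v^j\le\Hm\big(\F(X)+\F(Y)\big)\le2\Hm\F(X)$.
\end{proof}

\begin{lemma}\label{lem:toll}
For $m\ge2$, $\Pr\big[\F(X)\ge\F(Y)\ge\F^2_{1/4}(v)\big]\ge1/8$.
\end{lemma}
\begin{proof}
Write $\F^2_{1/4}(v)=k\pi^k(v)/4$ with $k\ge2$, and fix a set $K$ of $k$ highest-valued principals. The integer $Z=|K\cap X|-|K\cap Y|$ is a sum of $k$ independent random signs, so $\mathbb E[Z^2]=k$. With $s=\lfloor k/2\rfloor+1\ge2$, Markov's inequality gives
\[
\Pr\big[|Z|>k/2\big]=\Pr\big[Z^2\ge s^2\big]\le\frac{k}{s^2}\le\frac{2s-1}{s^2}\le\frac34 .
\]
So with probability at least $1/4$, each group contains at least $k/4$ members of $K$, and both revenues are at least $\F^2_{1/4}(v)$. This event is symmetric in $X$ and $Y$. Given it, $\F(X)\ge\F(Y)$ thus holds with probability at least $1/2$.
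\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the ratio remains. For $m=1$ the benchmark is zero, so let $m\ge2$. On the event of Lemma~\ref{lem:toll}, Theorem~\ref{thm:peel} and the monotonicity of $\gamma^*$ give
\[
f(S)\ge\frac{\alpha^2}{13}\,\gamma^*(\tau)\ge\frac{\alpha^2}{13}\,\gamma^*\big(\F^2_{1/4}(v)\big).
\]
In both branches of the algorithm the eligible value equals $f(S)\sum_{j\in W}v^j$. By Lemma~\ref{lem:welfare} and Eq.~\eqref{eq:opt}, its expectation is at least
\[
\frac18\cdot\frac{\alpha^2}{13}\cdot\frac1{2\Hm}\cdot\OPT\big(\mathcal I,\F^2_{1/4}\big)=\frac{\alpha^2}{208\Hm}\,\OPT\big(\mathcal I,\F^2_{1/4}\big).\qedhere
\]
\end{proof}

\subsection{Application to \SC{}}\label{sec:original}

The theorem of~\cite{SLZ26} is stated for the particular contract \SC{}. That contract differs from \OST{} in three ways, and the proof above accommodates each of them.

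\paragraph{Either group may win.}
\SC{} orders a group $G$ by decreasing pairs $(b^j,j)$, with $G[k]$ the principal of rank $k$. It defines $\widehat\F(G)$ as the lexicographic maximum of the pairs $(kb^{G[k]},G[k])$, with $\widehat\F(\emptyset)=(0,-\infty)$. The group with the larger $\widehat\F$ wins, and the toll $\tau$ is the revenue of the losing group. The first $k$ members of the winning group share the toll equally, where $k$ is the largest rank whose pair exceeds the losing group's $\widehat\F$.

For either group $G$, with $L$ the other group, now call $U\subseteq G$ supporting if $(|U|b^j,j)$ lexicographically exceeds $\widehat\F(L)$ for all $j\in U$. These sets are again closed under union. The eligible members of $G$ form the largest one, which is empty when $G$ loses. Whenever $j\in G$ is eligible the toll is $\F(L)$, which she cannot affect. The proof of Lemma~\ref{lem:dsic} then applies, because its strict inequality $|W'|v^j>\tau$ implies the lexicographic one. The proof of Lemma~\ref{lem:welfare} applies with the winning group in place of $X$. On the event of Lemma~\ref{lem:toll}, the toll $\min\{\F(X),\F(Y)\}$ is at least $\F^2_{1/4}(v)$.

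\paragraph{The selection uses a grid.}
\SC{} fixes a grid from $B_{\min}=\min_i\rho_i$ to $B_{\max}=Q([n])$ with $O(n+\log(B_{\max}/B_{\min}))$ points. The grid contains every $\rho_i$, and consecutive points differ by a factor of at most two. The point $B_{\max}$ is tagged with $[n]$. Every other point is tagged with the output of a polynomial-time $r$-approximate selection algorithm, where $r=O_\alpha(1)$. This algorithm is a black box, which may be that of~\cite{AHT25} or \PEEL{}. The contract hires the best tag among the points not exceeding $\tau$, or $\emptyset$ if there is none.

This choice is optimal for $\tau<B_{\min}$ and for $\tau\ge B_{\max}$. Otherwise, the last grid point $z\le\tau$ has $A(z)=A(\tau)$ and $\tau\le2z$. Lemma~\ref{lem:cs} and Theorem~\ref{thm:peel} with $\kappa=2$ give $\gamma^*(\tau)\le26\gamma^*(z)/\alpha^2$. The hired set therefore has value at least $\alpha^2\gamma^*(\tau)/(26r)$, and the proof of Theorem~\ref{thm:main} yields the ratio $O_\alpha(\log m)$.

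\paragraph{The surplus goes to one agent.}
\SC{} makes the minimum payments to $S$ and gives the rest of the toll to one member of $S$, which still hires $S$. If $S=\emptyset$, it gives the toll to agent~1. In that case $\tau<B_{\min}$, so nobody works. In both cases the whole toll is paid out, so \SC{} is universally \BB{}.

\end{document}
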